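\documentclass[oneside,letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\providecommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Rainbow Analogue of Rado's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of rainbow regular matrices due to De Loera, La Haye, Montejano, Oliveros and Rold\'an-Pensado. The cycles of one permutation of residues replace their greedy coloring, and the points of a square grid replace Ehrhart theory. We also show that the constant in the robust form of the theorem can be taken arbitrarily large.
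\end{abstract}

\maketitle

\section{Introduction}

Write $[N]=\{1,\dots,N\}$. A \emph{$k$-coloring} of a set is a partition of it into $k$ nonempty \emph{color classes}, and it is \emph{equinumerous} if these classes have the same size. Once a set of positive integers has been colored, a vector with entries in that set is \emph{rainbow} if no two of its coordinates have the same color. In particular, the entries of a rainbow vector are distinct positive integers.

A central result of \emph{Arithmetic Ramsey Theory} is Rado's Theorem \cite{rado}, which determines the systems $Ax=0$ that have a monochromatic solution in every finite coloring of $\N$. \emph{Rainbow Ramsey Theory} asks instead for rainbow solutions, under restrictions on the sizes of the color classes. Arithmetic progressions were treated in \cite{act,jlmnr} and the Sidon equation in \cite{fmr}, and answers for general systems were conjectured in \cite{fmr,jnr}. De Loera, La Haye, Montejano, Oliveros and Rold\'an-Pensado \cite{dlmor} disproved those conjectures and found the correct classification. The purpose of this note is to give a simpler proof of their theorem. We begin with their definitions. Throughout, $A$ is a rational matrix and $\ker(A)$ is its kernel over $\Q$.

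\begin{definition}
The matrix $A$ is \emph{rainbow partition $k$-regular} if, whatever the value of $n$, each equinumerous $k$-coloring of $[kn]$ has a rainbow vector in $\ker(A)$. The least such $k$ is the \emph{rainbow number} $r(A)$. If the property holds for all but finitely many $k$, then $A$ is \emph{rainbow regular}.
\end{definition}

\begin{definition}\label{def:robust}
The matrix $A$ is \emph{robustly rainbow regular} if there is a constant $C=C(A)>0$ with the following property. For each $\varepsilon>0$ there is a $k_0$ such that, for all $k\ge k_0$ and all $N$, any $k$-coloring of $[N]$ whose classes have size at most $(C-\varepsilon)N/\sqrt k$ has a rainbow vector in $\ker(A)$.
\end{definition}

Call a vector \emph{positive} if all its entries are positive integers.

\begin{theorem}[De Loera, La Haye, Montejano, Oliveros, Rold\'an-Pensado \cite{dlmor}]\label{thm:main}
For a rational $m\times d$ matrix $A$, the following are equivalent.
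\begin{enumerate}[(i)]
\item $A$ is rainbow regular.
\item $A$ is robustly rainbow regular.
\item $\ker(A)$ contains a positive vector, and deleting any two columns of $A$ leaves its rank unchanged.
\item $\ker(A)$ contains a positive vector, and for any indices $i\ne j$ there are $x,y\in\ker(A)$ with $x_iy_j\ne x_jy_i$.
\end{enumerate}
\end{theorem}

The proof in \cite{dlmor} has two substantial steps, and we replace both.

The first step is to find equinumerous colorings with no rainbow solution of $az=by$. In \cite{dlmor} an interval is split into geometric progressions of ratio $b/a$, and these are distributed among the colors by a greedy algorithm. Asymptotic estimates for the longest progression and for the number of one-term progressions then show that the classes come out equal. We work modulo $(b^n-a^n)/(b-a)$ with $n$ prime. There the progressions close up into cycles of length exactly $n$, so there is nothing to balance or to estimate. The idea behind this is that of the necklace proof of Fermat's Little Theorem \cite{golomb}. Color classes invariant under a multiplicative group also appear in the study of rainbow-free $3$-colorings of $\Z/p\Z$; see \cite{hm}.

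The second step is to show that the non-rainbow solutions do not exhaust all solutions. In \cite{dlmor} the solutions are counted as lattice points of a polytope, by means of Ehrhart's Theorem and Ehrhart--Macdonald reciprocity. We look only at the solutions $su+tv$ for two fixed vectors $u$ and $v$, with $(s,t)$ in a square grid. The reduction to two variables in the first step is taken from \cite{dlmor}. So is the comparison with pairs of equal color in the second, an argument that goes back to work on arithmetic progressions \cite{jlmnr}.

The proof also shows that the number of colors plays no role in the robust statement. For arithmetic progressions, condition (c) below is known from the work of Alon, Caro and Tuza \cite{act}.

\begin{corollary}\label{cor:linear}
For a rational $m\times d$ matrix $A$, the following are equivalent.
\begin{enumerate}[(a)]
\item $A$ is rainbow regular.
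\item There are positive vectors $u,v\in\ker(A)$ for which the ratios $v_1/u_1,\dots,v_d/u_d$ are pairwise distinct.
\item There is a $\delta>0$ such that, for all $N$, any coloring of $[N]$ whose classes have size at most $\delta N$ has a rainbow vector in $\ker(A)$.
\end{enumerate}
When these conditions hold, every $C>0$ works in Definition \ref{def:robust}, with $k_0$ independent of $\varepsilon$.
\end{corollary}

As in \cite{dlmor}, there is a version for colorings of $\N$. There the densities are required to be less than a constant multiple of $1/\sqrt k$.

\begin{corollary}\label{cor:density}
If $A$ is rainbow regular, there is a $\delta>0$ such that any finite coloring of $\N$ whose classes have upper density less than $\delta$ has a rainbow vector in $\ker(A)$.
\end{corollary}

The next section contains the proofs, which use only elementary arithmetic and linear algebra. The third section illustrates the two constructions.

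\section{Proof of Theorem \ref{thm:main} and its corollaries}

We first treat a single equation in two variables.

\begin{lemma}\label{lem:cycles}
Let $a$ and $b$ be positive integers. For infinitely many $k$ there are an $n$ and an equinumerous $k$-coloring of $[kn]$ in which $y$ and $z$ have the same color whenever $az=by$.
\end{lemma}

\begin{proof}
If $a=b$, any equinumerous coloring will do. So we may assume that $a<b$ and $\gcd(a,b)=1$. Take a prime $n>b-a$ and put
\[
M=a^{n-1}+a^{n-2}b+\dots+b^{n-1}.
\]
Since $M\equiv b^{n-1}\pmod a$, the number $a$ is invertible modulo $M$. In $\Z/M\Z$, the element $g=ba^{-1}$ satisfies
\begin{equation}\label{eq:sum}
1+g+\dots+g^{n-1}=0.
\end{equation}
Hence $g^n=1$, and $y\mapsto gy$ is a permutation of $\Z/M\Z$ whose cycles have length $1$ or $n$. If $gy=y$, then $(b-a)y=0$, and also $ny=0$ by \eqref{eq:sum}. As $b-a$ and $n$ are coprime, this forces $y=0$.

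The nonzero residues $1,\dots,M-1$ therefore fall into $k=(M-1)/n$ cycles of length $n$. Take these cycles as the color classes of $[kn]$. If $az=by$, then $z\equiv gy\pmod M$, so $y$ and $z$ have the same color. Finally, $k\ge(2^n-2)/n$, which tends to infinity with $n$.
\end{proof}

The second lemma produces rainbow vectors.

\begin{lemma}\label{lem:grid}
Let $u,v\in\Z^d$ be positive vectors with $u_iv_j\ne u_jv_i$ for all $i\ne j$. Put $H=\max_i(u_i+v_i)$ and $\delta=1/(2d^2H^2)$. Then any coloring of $[N]$ whose classes have size at most $\delta N$ has a rainbow vector of the form $su+tv$ with $s,t\in\N$.
\end{lemma}

\begin{proof}
Classes are nonempty, so $N\ge1/\delta\ge H$, and thus $L=\floor{N/H}\ge N/(2H)$. For each $(s,t)\in[L]^2$, the vector $x=su+tv$ has its entries in $[N]$.

Fix $i<j$. At most $N\cdot\delta N$ ordered pairs in $[N]^2$ have both entries of the same color, and the pair $(x_i,x_j)$ determines $(s,t)$ because $u_iv_j\ne u_jv_i$. So $x_i$ and $x_j$ have the same color for at most $\delta N^2$ choices of $(s,t)$. Summing over $i<j$, the number of $(s,t)\in[L]^2$ for which $x$ is not rainbow is at most
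\[
\binom d2\delta N^2<\frac{N^2}{4H^2}\le L^2.\qedhere
\]
\end{proof}

The theorem now follows by deciding which of the two lemmas applies.

\begin{proof}[Proof of Theorem \ref{thm:main}]\mbox{}

\noindent\emph{(i)$\implies$(iv):}
Rainbow vectors are positive, so $\ker(A)$ contains a positive vector $u$. If (iv) fails for the indices $i\ne j$, then $u_ix_j=u_jx_i$ for all $x\in\ker(A)$. Lemma \ref{lem:cycles}, with $a=u_i$ and $b=u_j$, then gives equinumerous $k$-colorings with no rainbow vector in $\ker(A)$ for infinitely many $k$. This contradicts (i).

\medskip
\noindent\emph{(iii)$\iff$(iv):}
Fix $i\ne j$, and let $A'$ be $A$ with columns $i$ and $j$ deleted. The map $\pi\colon\ker(A)\to\Q^2$ given by $\pi(x)=(x_i,x_j)$ has kernel isomorphic to $\ker(A')$. Its image therefore has dimension
\[
\bigl(d-\rank(A)\bigr)-\bigl(d-2-\rank(A')\bigr)=2-\bigl(\rank(A)-\rank(A')\bigr).
\]
So $\rank(A')=\rank(A)$ exactly when $\pi$ is onto, that is, when $x_iy_j\ne x_jy_i$ for some $x,y\in\ker(A)$.

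\medskip
\noindent\emph{(iv)$\implies$(ii):}
Let $u\in\ker(A)$ be positive. For $i\ne j$, the form $f_{ij}(x)=u_ix_j-u_jx_i$ does not vanish identically on $\ker(A)$, since otherwise all the pairs $(x_i,x_j)$ would be multiples of $(u_i,u_j)$, contrary to (iv). A vector space over $\Q$ is not a finite union of proper subspaces, so some $v\in\ker(A)$ has $f_{ij}(v)\ne0$ for all $i\ne j$. We can make $v$ positive by clearing denominators and adding a large multiple of $u$. The values $f_{ij}(v)$ remain nonzero, because $f_{ij}(u)=0$.

Lemma \ref{lem:grid} now applies to $u$ and $v$. Given any $C>0$, we have $(C-\varepsilon)N/\sqrt k\le\delta N$ for all $\varepsilon>0$, all $N$ and all $k\ge(C/\delta)^2$. This proves (ii).

\medskip
\noindent\emph{(ii)$\implies$(i):}
Take $\varepsilon=C/2$. The classes of an equinumerous $k$-coloring of $[N]$ have size $N/k$, and this is at most $(C-\varepsilon)N/\sqrt k$ once $k\ge4/C^2$.
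\end{proof}

Both corollaries can be read off from this proof.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
If (a) holds, then so does (iv), and the vectors $u$ and $v$ constructed above satisfy (b). Lemma \ref{lem:grid} shows that (b) implies (c). If (c) holds, then $A$ is rainbow partition $k$-regular for all $k\ge1/\delta$, which gives (a). Moreover, (c) shows that any $C>0$ works in Definition \ref{def:robust}, with $k_0=(C/\delta)^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Take $\delta$ from Corollary \ref{cor:linear}(c). There are finitely many classes, so for large $N$ each of them meets $[N]$ in at most $\delta N$ elements. Now apply (c) to the induced coloring of $[N]$.
\end{proof}

\section{Examples}

We start with the colorings of Lemma \ref{lem:cycles}. For the equation $z=2y$ we have $M=2^n-1$. Multiplication by $2$ rotates the $n$ binary digits of a residue, so the color classes are the nonconstant binary necklaces of length $n$. For the equation $2z=3y$ and $n=3$ we have $M=19$ and $g=11$, and the resulting $6$-coloring of $[18]$ is
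\[
\{1,7,11\},\ \{2,3,14\},\ \{4,6,9\},\ \{5,16,17\},\ \{8,12,18\},\ \{10,13,15\}.
\]

These classes are as small as possible. Indeed, the $n$ distinct summands $a^{n-1},a^{n-2}b,\dots,b^{n-1}$ of $M$ lie in $[M-1]$, and each two consecutive ones solve $az=by$. So every coloring of $[M-1]$ without a rainbow solution has a class of size at least $n$. The greedy colorings of \cite{dlmor} have much larger classes, of size $\sqrt N$ in $[N]$. On the other hand, they exist for every large $k$, whereas Lemma \ref{lem:cycles} gives infinitely many $k$, which is all that Theorem \ref{thm:main} requires.

Lemma \ref{lem:grid} gives the explicit bound $r(A)\le2d^2H^2$ for any pair $u,v$ as in Corollary \ref{cor:linear}(b). For instance, let $A_d$ be the matrix of the system $x_{i+2}=x_i+x_{i+1}$, $1\le i\le d-2$, and let $F_1=F_2=1,\ F_3=2,\dots$ be the Fibonacci numbers. Take $u=(F_1,\dots,F_d)$ and $v=(F_2,\dots,F_{d+1})$. The ratios $F_{i+1}/F_i$ are reduced fractions with distinct numerators, and $H=F_{d+2}$. Hence
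\[
r(A_d)\le2d^2F_{d+2}^2.
\]
This is within an absolute constant factor of the sharper bound $(d^2-d+1)F_{d-1}F_{d-2}$, which is obtained in \cite{dlmor} for $d>3$ by an exact count of lattice points.

\end{document}
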